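\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\biboptions{sort&compress}
\allowdisplaybreaks

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\tO}{\tilde{\Omega}_h}
\newcommand{\tG}{\tilde{\Gamma}_h}
\newcommand{\tT}{\tilde{\mathcal T}_h}
\newcommand{\tn}{\tilde{\bs n}}
\newcommand{\nn}{\bs n}
\newcommand{\dd}{\bs\delta}
\newcommand{\M}{\bs M_h}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sG}{\mathsf G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
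\newtheorem{assumption}{Assumption}
\newdefinition{rem}{Remark}

\begin{document}
\begin{frontmatter}

\title{Stability of the penalty-free Shifted Boundary Method\\ without a smallness condition on the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the absence of extra stabilization, the theory of the Shifted Boundary Method (SBM) requires the shift from the surrogate to the true boundary to be small compared with the mesh size $h$. Immersed grids do not meet this requirement. We remove it for the penalty-free method with Dirichlet conditions. With linear elements, we prove that the unmodified method with closest-point projection is stable on sufficiently fine Freudenthal grids in two and three dimensions, for every $C^1$ domain and every position of the grid. With another boundary map, the same form is coercive on non-obtuse and Delaunay meshes. For arbitrary degree $k$, we compute the shift from a projection of the gradient on boundary patches of width $O(k^2h)$. The resulting method has no penalty and no parameter to calibrate. It is stable and optimally convergent in the energy norm on Lipschitz domains, and it extends to compressible linear elasticity. We also show that patches of width of order $k^2h$ are necessary for coercivity.
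\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Unfitted finite element methods solve a boundary value problem on a grid that ignores the geometry. Their usual cost is integration over cut cells. The Shifted Boundary Method (SBM) of Main and Scovazzi~\cite{MS} avoids this cost. It keeps only the uncut elements and transfers the boundary condition to their outer facets by a Taylor expansion. It is related to the boundary value corrections of~\cite{BDT,BHL} and to the transfer paths of~\cite{CS,CQS}. A version of arbitrary order was studied in~\cite{ACS22}. Collins, Lozinski and Scovazzi~\cite{CLS} then dispensed with the Nitsche penalty, building on the work of Burman~\cite{Burman}.

These methods are normally analyzed as perturbations of a fitted method, so the shift $\dd$ has to be small. The analysis in~\cite{ACS20} assumes $|\dd|\lesssim h^{1+\zeta}$ with $\zeta>0$. Assumption~2 of~\cite{CLS} asks the Taylor correction to be smaller than the reciprocal of an inverse trace constant. The recent analysis~\cite{BMP} requires $|\dd|\le\tau h$ on the Dirichlet boundary, with $\tau$ small. On an immersed grid, however, $|\dd|/h$ is of order one at every level of refinement. Both~\cite{ACS20} and~\cite{CLS} point out that their computations succeed without their hypothesis being enforced.

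There are ways around this difficulty, each with a price. The first analysis of the linear SBM~\cite{MS} uses a penalty, a tangential stabilization and a sign condition on the normals. The $\phi$-FEM~\cite{DL} uses a level set and stabilization terms. The direct extension method~\cite{YX} integrates over cut cells, and the two-dimensional Gap-SBM~\cite{Gap} integrates over an approximation of the gap. Two questions remain. Is the SBM itself stable on the grids on which it is used? And can a penalty-free SBM of any order be stable for every shift of order $h$? We obtain the following answers.

\begin{enumerate}
\item For linear elements, the method of~\cite{CLS} needs no modification. With closest-point projection, it is stable on Freudenthal grids in two and three dimensions for every $C^1$ domain, wherever the grid is placed. The penalized method of~\cite{ACS20} is coercive on these grids too. A different boundary map gives coercivity on non-obtuse and Delaunay meshes (Theorems~\ref{thm:grid} and~\ref{thm:unstructured}, Corollary~\ref{cor:main}).
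\item For any degree $k$, stability holds on Lipschitz domains and general quasi-uniform meshes if the shift is computed from a gradient projected on patches of width $O(k^2h)$. The patches are selected by a test on small matrices. The boundary map only has to be measurable, with $|\dd|\lesssim h$. When the patches are single elements, the method is exactly that of~\cite{CLS} (Theorems~\ref{thm:patch}--\ref{thm:error}).
\item The width $k^2h$ is of optimal order among all coercive boundary corrections that reproduce polynomials of degree $k$ and leave the volume load unchanged (Theorem~\ref{thm:barrier}).
\end{enumerate}

Several ingredients have antecedents. The favorable sign of a first-order shift along the surrogate normal underlies the Robin-type method of~\cite{DGS}. Integrating an extrapolated gradient along a segment is the device of~\cite{CS}. Extrapolation from wider stencils is used in~\cite{Zorrilla}, and agglomeration is used in~\cite{BMPP} to make the gap small relative to the elements. Recovering boundary control through special test functions is the idea of~\cite{Burman,BB}. The new points are the one-sided estimates of the shift term, an energy identity that reduces coercivity to a polynomial inequality on each patch, and test functions that need no condition on individual boundary elements.

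Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:poisson} contains the analysis for the Poisson equation, Section~\ref{sec:elasticity} treats elasticity, and Section~\ref{sec:summary} summarizes the results and their limits.

\section{Preliminaries}\label{sec:prelim}

\subsection{Domains, meshes and the boundary map}

Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\G$ and outer normal $\nn$. We fix $r_0,L>0$ with the following property. If $\dist(y,\G)\le r_0$, then in suitable orthonormal coordinates $x=(x',x_d)$ the set $\Om$ coincides in $B(y,r_0)$ with $\{x_d<\varphi(x')\}$, where $\varphi$ is $L$-Lipschitz. We call such coordinates a \emph{chart}.

Let $\mathcal T_h$ be a family of conforming, shape-regular, quasi-uniform simplicial meshes covering a neighborhood of $\overline\Om$. Elements are closed, and $h$ is their largest diameter. For a fixed $C_A\ge1$, the \emph{core} is
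\[
A_h=\{x\in\Om:\ \dist(x,\G)>C_Ah\}.
\]
A \emph{surrogate mesh} $\tT$ is a set of elements contained in $\overline\Om$ that includes all elements meeting $A_h$. The \emph{standard} surrogate mesh consists of all elements contained in $\overline\Om$. The \emph{minimal} one consists of the elements meeting $A_h$.

The surrogate domain $\tO$ is the interior of the union of the elements of $\tT$. Its boundary $\tG$ has outer normal $\tn$ and is made of \emph{surrogate facets}. It lies within $C_Ah$ of $\G$, so counting elements in a chart gives
\begin{equation}\label{eq:area}
|\tG\cap B(y,t)|\lesssim t^{d-1}\qquad(t\ge h).
\end{equation}
Finally, we are given a measurable map $\M:\tG\to\G$, and we set $\dd(x)=\M(x)-x$.

A mesh is \emph{non-obtuse} if no dihedral angle exceeds $\pi/2$. In a non-obtuse simplex, each vertex projects orthogonally into the opposite facet, and the edge vectors leaving a vertex have nonnegative inner products. An example is a \emph{Freudenthal grid}, by which we mean any rotated, translated and scaled copy of the mesh with elements
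\[
\operatorname{conv}\{z_0,\dots,z_d\},\qquad z_0\in\mathbb Z^d,\quad z_i=z_{i-1}+\bs e_{\pi(i)},\quad \pi\text{ a permutation of }\{1,\dots,d\}.
\]
This is the usual splitting of squares into two triangles and of cubes into six tetrahedra. Facet $i$ is the one opposite $z_i$. Facets $0$ and $d$ are the ones that lie in faces of the cubes. The neighbor across facet $i$ has the new vertex
\begin{equation}\label{eq:pivot}
z_i'=z_{i-1}+z_{i+1}-z_i\qquad(\text{indices modulo }d+1).
\end{equation}

\subsection{Shift operators}

Let $V_h^k$, $k\ge1$, be the space of continuous functions on the closure of $\tO$ that belong to $\cP^k$ on each element. For a polynomial vector field $\bs q$ on $\R^d$, put
\[
\sJ\bs q(x)=\int_0^1\bs q\big(x+t\dd(x)\big)\cdot\dd(x)\,dt,\qquad x\in\tG .
\]
On a surrogate facet of an element $T$, the Taylor shift of order $k$ of $v\in V_h^k$ is $\sS v=v+\sJ(\nabla v|_T)$. We shall allow $\nabla v|_T$ to be replaced by a polynomial fitted on several elements.

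A \emph{patch system} is a finite family $(\gamma_j,\omega_j)$. The sets $\gamma_j$ are unions of surrogate facets, and each surrogate facet belongs to exactly one of them. The set $\omega_j$ is a union of surrogate elements that includes those having a facet in $\gamma_j$. Let $m_T$ be the number of sets $\omega_j$ containing $T$, and let
\[
\|\bs q\|_j^2=\sum_{T\subset\omega_j}m_T^{-1}\int_T|\bs q|^2 .
\]
We denote by $\sG_jv$ the orthogonal projection of $\nabla v$ onto $(\cP^{k-1})^d$ for this norm. On $\gamma_j$ we write $\sG v=\sG_jv$ and $\sJ\sG v=\sJ(\sG_jv)$. By construction,
\begin{equation}\label{eq:bessel}
\sum_j\|\sG_jv\|_j^2\le\int_{\tO}|\nabla v|^2 .
\end{equation}
In the \emph{elementwise} system, each $\omega_j$ is one element and $\gamma_j$ is the union of its surrogate facets. Then $\sG v=\nabla v$ and $v+\sJ\sG v=\sS v$.

\subsection{Notation}

We write $(\cdot,\cdot)_\omega$ and $\avg{\cdot,\cdot}_\gamma$ for $L^2$ products over volumes and surfaces. Sobolev norms and seminorms are $\|\cdot\|_{m,\omega}$ and $|\cdot|_{m,\omega}$, the supremum norm is $\|\cdot\|_{\infty,\omega}$, and $\sI_h^k$ is Lagrange interpolation. The energy norm is
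\[
\|v\|_h^2=|v|_{1,\tO}^2+h^{-1}\|v\|_{0,\tG}^2 .
\]
Constants, including those hidden in $\lesssim$, never depend on $h$ or on the position of the mesh. Unless stated otherwise, they may depend on $\Om$, $k$, $C_A$, the mesh regularity and the constants in the assumptions.

\section{The penalty-free Shifted Boundary Method for the Poisson equation}\label{sec:poisson}

We consider the problem
\begin{equation}\label{eq:poisson}
-\Delta u=f\ \text{ in }\Om,\qquad u=u_D\ \text{ on }\G .
\end{equation}
Given a patch system, the discrete problem is to find $u_h\in V_h^k$ such that
\begin{equation}\label{eq:scheme}
a_h(u_h,w)=(f,w)_{\tO}+\avg{u_D\circ\M,\nabla w\cdot\tn}_{\tG}\qquad\forall w\in V_h^k,
\end{equation}
where
\begin{equation}\label{eq:form}
a_h(v,w)=(\nabla v,\nabla w)_{\tO}-\avg{\nabla v\cdot\tn,w}_{\tG}
+\avg{v+\sJ\sG v,\nabla w\cdot\tn}_{\tG}
-\avg{(\nabla v-\sG v)\cdot\tn,\sJ\sG w}_{\tG}.
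\end{equation}
For the elementwise system, the last term vanishes and \eqref{eq:scheme} is the method of~\cite{CLS}. We call it the \emph{unmodified method}. For other systems, the last term cancels the interaction between the projected gradient and the remainder. In all cases,
\begin{equation}\label{eq:identity}
a_h(v,v)=|v|_{1,\tO}^2+\sum_j\avg{\sJ\sG_jv,\sG_jv\cdot\tn}_{\gamma_j}.
\end{equation}
Our first goal is the coercivity estimate
\begin{equation}\label{eq:coercive}
a_h(v,v)\ge c_0|v|_{1,\tO}^2\qquad\forall v\in V_h^k .
\end{equation}
Inf-sup stability and convergence will then follow under two assumptions, neither of which involves a small constant.

\begin{assumption}\label{as:shift}
There is a constant $C_{\max}$ such that $|\dd|\le C_{\max}h$ on $\tG$.
\end{assumption}

\begin{assumption}\label{as:chain}
For each $R$ there is $N(R)$ such that, for all small $h$, any two surrogate elements within distance $Rh$ are joined by a chain of at most $N(R)$ surrogate elements in which consecutive elements intersect.
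\end{assumption}

\begin{rem}[validity of the assumptions]
A closest-point projection satisfies Assumption~\ref{as:shift} with $C_{\max}=C_A$. Some condition like Assumption~\ref{as:chain} is needed: for $k=1$, the indicator function of an isolated element lies in the kernel of $a_h$. The next lemma shows that it can always be arranged. We do not use Assumptions~2, 3 and~5 of~\cite{CLS}, which concern the size of the shift, the presence of boundary elements with an interior vertex, and the non-degeneracy of $\M$.
\end{rem}

\begin{lemma}\label{lem:chain}
Assumption~\ref{as:chain} holds
\begin{enumerate}
\item[(a)] for the minimal surrogate mesh, with consecutive elements sharing a facet;
\item[(b)] for the standard surrogate mesh, if $\mathcal T_h$ is non-obtuse and $\G$ is of class $C^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $x,y\in A_h$ with $|x-y|\le(R+2)h$. If the segment $[x,y]$ is not in $A_h$, it is within $O(h)$ of $\G$ and we use a chart. Moving a point of $A_h$ downward keeps it in $A_h$. Moving the whole segment downward by $(1+L)(R+2+2C_A)h$ puts it in $A_h$. Thus $x$ and $y$ are joined in $A_h$ by a path of length $O(h)$. The elements meeting this path are bounded in number and connected through facets.

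(b) By (a), it suffices to join each surrogate element $T$ near $\G$ to the core. In a chart tangent to $\G$ at a nearby point, $\psi=\varphi(x')-x_d$ satisfies $\nabla\psi=-\bs e_d+o(1)$ within distance $O(h)$ of $T$. Since $\psi\ge0$ on $T$, some vertex $z$ of $T$ has $\psi(z)\ge ch$. Let $T_1$ be an element containing an initial piece of the downward ray from $z$. Then $-\bs e_d$ is a nonnegative combination of the edge vectors of $T_1$ at $z$, so it has a nonnegative inner product with each of them. Hence $\psi\ge\psi(z)-o(h)>0$ on $T_1$, so $T_1\in\tT$. Moreover, $T_1$ has a vertex with $\psi\ge\psi(z)+ch$. A bounded number of such steps reaches the core.
\end{proof}

\subsection{Coercivity of the unmodified method with linear elements}

A perturbation argument bounds the absolute value of the boundary term in \eqref{eq:identity}, but only its negative part matters. For vectors $\bs a,\bs b,\bs g$ we have
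\begin{equation}\label{eq:rank2}
(\bs a\cdot\bs g)(\bs b\cdot\bs g)\ge-\tfrac12\big(|\bs a||\bs b|-\bs a\cdot\bs b\big)|\bs g|^2,
\end{equation}
because the extreme eigenvalues of the symmetric part of $\bs a\otimes\bs b$ are $\frac12(\bs a\cdot\bs b\pm|\bs a||\bs b|)$. If $|\bs g|$ is replaced by another Euclidean norm, \eqref{eq:rank2} holds with the bracket evaluated in the dual inner product.

\begin{thm}\label{thm:grid}
Let $\G$ be of class $C^1$, let $\tT$ be the standard surrogate mesh of a Freudenthal grid, and let $\M$ be a closest-point projection. There is $h_0>0$, depending only on $\Om$, such that for $h\le h_0$ the unmodified method with $k=1$ satisfies \eqref{eq:coercive}, with $c_0=2/5$ if $d=2$ and $c_0=1/50$ if $d=3$.
\end{thm}

\begin{proof}
\emph{Step 1: distribution of the energy.}
For $T\in\tT$, let $I_T\subset\{0,\dots,d\}$ be the set of indices of its surrogate facets. If $d=3$ and $I_T=\{0\}$ (respectively $\{3\}$), let $T^*\in\tT$ be the neighbor across facet $3$ (respectively $0$). We call such a $T$ \emph{assisted} if $I_{T^*}=\emptyset$. Put
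\[
|\bs g|_T^2=|\bs g|^2+\tfrac12|\bs g_\parallel|^2\ \text{ if $T$ is assisted},\qquad |\bs g|_T=|\bs g|\ \text{ otherwise},
\]
where $\bs g_\parallel$ is the component of $\bs g$ parallel to the facet $T\cap T^*$.

Tangential derivatives of $v\in V_h^1$ are continuous across facets, and all elements have the same volume. An element assists at most two others, since only two of its facets lie in faces of the cubes. Therefore
\[
\sum_{T:\,I_T\ne\emptyset}|T|\,\big|\nabla v|_T\big|_T^2\le|v|_{1,\tO}^2 .
\]
By \eqref{eq:identity}, it is enough to prove, for every $T$ with $I_T\neq\emptyset$ and every $\bs g\in\R^d$, that
\begin{equation}\label{eq:local}
\frac1{|T|}\sum_{i\in I_T}\int_{F_i}(\dd\cdot\bs g)(\tn\cdot\bs g)\ge-(1-c_0)|\bs g|_T^2 ,
\end{equation}
where $F_i$ is facet $i$ of $T$.

\emph{Step 2: reduction to a half-space.}
Suppose that \eqref{eq:local} fails along a sequence of grids with $h\to0$. Apply a similarity so that the offending element is $T=\{1\ge x_1\ge\dots\ge x_d\ge0\}$. Its barycentric coordinates are
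\[
\lambda_0=1-x_1,\qquad\lambda_i=x_i-x_{i+1}\ \ (0<i<d),\qquad\lambda_d=x_d .
\]
Pass to a subsequence along which $I=I_T$, and $I_{T^*}$ when it is defined, are constant. Since $\G$ is $C^1$, we may also assume that the rescaled domains have defining functions converging locally in $C^1$ to an affine function $\Phi$. The limit domain is $\{\Phi>0\}$, with $\nabla\Phi=-\nn$ and $|\nn|=1$. The rescaled shifts converge uniformly to $\Phi\nn$. The numbers $t_i=\Phi(z_i)$ satisfy
\[
t_i\ge0,\qquad n_i=t_{i-1}-t_i\quad(1\le i\le d).
\]

We claim that $\Phi(z_i')\le0$ for $i\in I$. Suppose instead that $\Phi(z_i')=2\epsilon>0$, and take $x\in F_i$. If $\Phi(x)\ge\epsilon$, the segment $[x,z_i']$ lies in the rescaled domain for small $h$. If $\Phi(x)<\epsilon$, the defining function is nonnegative at $x$ and, for small $h$, increases along this segment. Both statements are uniform in $x$. The neighbor across $F_i$ would then be a surrogate element, a contradiction. By \eqref{eq:pivot}, the claim reads
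\begin{equation}\label{eq:cut}
t_i\ge t_{i-1}+t_{i+1}\qquad(i\in I,\ \text{indices modulo }d+1).
\end{equation}
The same argument applies to the surrogate facets of $T^*$.

We have $|F_i|\tn=-d\,|T|\nabla\lambda_i$, and the mean of $\Phi$ on $F_i$ is $d^{-1}\sum_{m\ne i}t_m$. Hence the quadratic form on the left of \eqref{eq:local} converges to
\[
(\nn\cdot\bs g)(\bs V\cdot\bs g),\qquad \bs V=-\sum_{i\in I}\Big(\sum_{m\ne i}t_m\Big)\nabla\lambda_i .
\]
Let $\kappa=|\bs V|-\bs V\cdot\nn$. For assisted $T$, let $\kappa$ be instead the bracket in \eqref{eq:rank2} for $\bs V,\nn$ in the inner product dual to $|\cdot|_T$. We shall show that $\kappa\le9/8$ if $d=2$ and $\kappa\le1.95$ if $d=3$. In both cases $\kappa/2<1-c_0$, which gives the desired contradiction.

\emph{Step 3: the possible sets $I$.}
The map $x\mapsto(1-x_d,\dots,1-x_1)$ preserves the grid and exchanges the indices $i$ and $d-i$. The following cases are therefore exhaustive.

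\emph{(i) $I$ contains two cyclically adjacent indices $i,i+1$.}
Adding their inequalities \eqref{eq:cut} shows that all other $t_m$ vanish, and then that $t_i=t_{i+1}>0$. No other index satisfies \eqref{eq:cut}. Thus $\bs V=-t_i(\nabla\lambda_i+\nabla\lambda_{i+1})=\nn$ and $\kappa=0$.

\emph{(ii) $I=\{1\}$.}
Here $\bs V$ is a nonnegative multiple of $\bs e_2-\bs e_1$. Set $s=\nn\cdot(\bs e_2-\bs e_1)=2t_1-t_0-t_2$, so that $t_0+t_2\le s\le\sqrt2$. If $d=2$, then $\kappa\le s(\sqrt2-s)\le1/2$. If $d=3$, then $t_3\le t_2+1$ and
\[
\kappa=(t_0+t_2+t_3)(\sqrt2-s)\le(2s+1)(\sqrt2-s)\le\tfrac12\big(\sqrt2+\tfrac12\big)^2<1.84 .
\]

\emph{(iii) $d=2$ and $I=\{0\}$.}
Here $t_2\le n_1$ and $\bs V=(t_1+t_2)\bs e_1=(2t_2+n_2)\bs e_1$. Hence $\kappa\le(2n_1+1)(1-n_1)\le9/8$.

\emph{(iv) $d=3$ and $I=\{0,2\}$.}
Write $\nn=(a,-b,c)$. By \eqref{eq:cut}, $a,b\ge t_3\ge0$ and $c\ge0$. Moreover,
\[
\bs V=(A,-B,B),\qquad A=t_1+t_2+t_3=3t_3+2c-b,\qquad B=t_0+t_1+t_3=A+a-b .
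\]
Put $s=a+b+c\in[1,\sqrt3]$ and $\tau=|a-b|\in[0,1]$. Then $m=\min(A,B)$ satisfies
\[
0\le m\le2\min(a,b)+2c\le2(s-\tau).
\]
We have $\bs V=m(1,-1,1)+\bs V'$ with $|\bs V'|\le\sqrt2\tau$ and $\bs V'\cdot\nn\ge0$. Therefore
\[
\kappa\le2(s-\tau)(\sqrt3-s)+\sqrt2\,\tau .
\]
The right side is affine in $\tau$. It is at most $2(\sqrt3-1)$ at $\tau=0$ and at most $\frac12(\sqrt3-1)^2+\sqrt2$ at $\tau=1$. Hence $\kappa<1.7$.

\emph{(v) $d=3$ and $I=\{0\}$.}
Here $0\le t_3\le n_1$ and
\[
\bs V=A\bs e_1,\qquad A=t_1+t_2+t_3=3t_3+2n_3+n_2\le3n_1+\sqrt5 .
\]
If $T$ is assisted, then $|\bs g|_T^2=\frac32(g_1^2+g_2^2)+g_3^2$. The dual norm of $\nn$ is at most one, so
\[
\kappa\le(3n_1+\sqrt5)\Big(\sqrt{\tfrac23}-\tfrac23n_1\Big)\le\tfrac12\Big(\tfrac{\sqrt5}3+\sqrt{\tfrac32}\Big)^2<1.95 .
\]
Suppose that $T$ is not assisted. The ordered vertices of $T^*$ are $z_0-\bs e_3,z_0,z_1,z_2$, where $\Phi$ takes the values $t_0+n_3,t_0,t_1,t_2$. Facet $0$ of $T^*$ is shared with $T$, so \eqref{eq:cut} holds for one of its facets $1,2,3$. That is,
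\[
t_0\ge t_0+n_3+t_1,\qquad\text{or}\qquad t_1\ge t_0+t_2,\qquad\text{or}\qquad t_2\ge t_1+t_0+n_3 .
\]
Recall that $t_0\ge t_1+t_3$ and $n_3=t_2-t_3$. The first alternative gives $n_3\le0$. The second gives $t_2=0$, hence again $n_3\le0$. The third gives $t_1=0$, hence $A=t_3-n_2$. In each case $A\le3n_1+1$, and $\kappa\le(3n_1+1)(1-n_1)\le4/3$.
\end{proof}

On unstructured meshes we use the freedom in the choice of $\M$. For $K>0$, define the \emph{truncated normal map} as follows. If the segment $[x,x+Kh\tn]$ meets $\G$, then $\M(x)$ is its first point on $\G$. Otherwise, $\M(x)$ is a point of $\G$ closest to $x+Kh\tn$.

\begin{thm}\label{thm:unstructured}
Let $\Om$ be convex or of class $C^1$. Suppose that either
\begin{enumerate}
\item[(a)] $\mathcal T_h$ is non-obtuse and $\tT$ is the standard surrogate mesh, or
\item[(b)] $\mathcal T_h$ is a Delaunay mesh and $\tT=\{T:\ B(c_T,\varrho)\subset\Om\}$, where $c_T$ is the circumcenter of $T$ and $\varrho$ is the largest circumradius.
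\end{enumerate}
There is $K$, depending only on the mesh regularity, such that for small $h$ the truncated normal map satisfies Assumption~\ref{as:shift} and the unmodified method with $k=1$ satisfies \eqref{eq:coercive} with $c_0=1/2$.
\end{thm}

\begin{proof}
In case (b), $\varrho\lesssim h$, and $\tT$ is a surrogate mesh for any $C_A\ge2\varrho/h$.

Let the surrogate facet $e$ separate $T\in\tT$ from $T'\notin\tT$. We first find $y\in\G$ with $\dist(y,e)\lesssim h$ and $\nn(y)\cdot\tn\ge0$. For convex $\Om$, $\nn(y)$ denotes the outer normal of some supporting hyperplane at $y$.

In case (a), take $p\in T'\setminus\overline\Om$. Its orthogonal projection $x_0$ onto the plane of $e$ lies in $e\subset\overline\Om$. Let $y$ be the last point of $[x_0,p]$ in $\overline\Om$. The direction $\tn$ leaves $\overline\Om$ at $y$, which gives the required sign.

In case (b), the Delaunay property gives $c_{T'}=c_T+t\tn$ with $0<t\le2\varrho$. Let $c$ be the last point of $[c_T,c_{T'}]$ such that $B(c,\varrho)\subset\Om$. For small $s>0$ there is $y_s\notin\Om$ with $|y_s-c-s\tn|<\varrho\le|y_s-c|$, whence $(y_s-c)\cdot\tn>0$. At a limit point $y$ of $y_s$ as $s\to0$, the ball $B(c,\varrho)$ touches $\G$ from inside. Thus $\nn(y)=(y-c)/\varrho$ has the required sign.

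It follows that $y+Kh\tn$ lies outside $\Om$ in the convex case, and within $o(h)$ of $\R^d\setminus\Om$ in the $C^1$ case. Now take $x\in e$. If $[x,x+Kh\tn]$ meets $\G$, then $|\dd|-\dd\cdot\tn=0$. Otherwise, for small $h$, we have $\dd=Kh\tn+\bs r$ with $|\bs r|\le C_1h$, where $C_1$ depends only on the mesh regularity. For $K>C_1$ this gives
\[
|\dd|-\dd\cdot\tn\le\frac{|\bs r|^2}{2\,\dd\cdot\tn}\le\frac{C_1^2h}{2(K-C_1)} .
\]
Combine this with \eqref{eq:identity}, \eqref{eq:rank2} and $h\|\nabla v\|_{0,\tG}^2\lesssim|v|_{1,\tO}^2$, and take $K$ large.
\end{proof}

The sign $\nn\cdot\tn\ge0$ is a non-strict form of the condition assumed in~\cite{MS}. It is reported in~\cite{ACS20} that this condition typically fails on complex three-dimensional geometries. Case (b) shows how to recover the sign on Delaunay meshes, by selecting elements through their circumcenters.

\begin{rem}[the penalized method]\label{rem:penalty}
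On the diagonal, the bilinear form of~\cite{ACS20} with penalty $\alpha/h$ equals
\[
a_h(v,v)-2\avg{\sS v,\nabla v\cdot\tn}_{\tG}+\alpha h^{-1}\|\sS v\|_{0,\tG}^2 .
\]
By Young's inequality, it is coercive in the settings of Theorems~\ref{thm:grid} and~\ref{thm:unstructured} as soon as $\alpha$ exceeds a constant depending only on the mesh regularity. The hypothesis $|\dd|\lesssim h^{1+\zeta}$ is not needed there.
\end{rem}

\subsection{Coercivity at arbitrary order}\label{sec:patch}

We say that a patch system \emph{passes the test} if, for every $j$,
\begin{equation}\label{eq:test}
\avg{\sJ\bs q,\bs q\cdot\tn}_{\gamma_j}+\tfrac34\|\bs q\|_j^2\ge0\qquad\forall\bs q\in(\cP^{k-1})^d .
\end{equation}
This asks whether a computable symmetric matrix of order $d\dim\cP^{k-1}$ is positive semidefinite. By \eqref{eq:bessel} and \eqref{eq:identity}, a system that passes the test satisfies \eqref{eq:coercive} with $c_0=1/4$.

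For $\ell\ge h$, we construct a \emph{system of width $\ell$} as follows. Among the barycenters of the surrogate facets, choose a maximal set $\{y_j\}$ with mutual distances at least $\ell$. Assign each facet to a point $y_j$ nearest to its barycenter, which defines $\gamma_j$. Let $\omega_j$ be the union of the surrogate elements meeting $B(y_j,2\ell)$. The balls $B(y_j,\ell/2)$ are disjoint, so $m_T\le7^d$.

\begin{thm}\label{thm:patch}
Let Assumption~\ref{as:shift} hold. There is $K\ge1$, depending only on $L$, $C_A$, $C_{\max}$ and the mesh regularity, such that for every $k\ge1$ every system of width $\ell$ with $Kk^2h\le\ell\le r_0/3$ passes the test.
\end{thm}

\begin{proof}
No constant in this proof depends on $k$. Set $H=\ell/5$. For a univariate polynomial $p$ of degree less than $k$ and an interval $I$ of length at least $H$, we have
\begin{equation}\label{eq:1d}
\|p'\|_{0,I}\lesssim\frac{k^2}H\|p\|_{0,I},\qquad
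|p(x)|^2\le\frac{k^2}H\exp\Big(4k\sqrt{\dist(x,I)/H}\Big)\|p\|_{0,I}^2 .
\end{equation}
The first bound is the $L^2$ Markov inequality~\cite{Schwab}. The second follows for $x\in I$ from the Legendre expansion, and then for $x\notin I$ from the extremal growth of the Chebyshev polynomials.

Fix $j$, use a chart at $y_j$, and let
\[
U=\{x_d<\varphi(x')-2(1+L)C_Ah\},\qquad U_m=U\cap B(y_j,\ell+mH).
\]
For $K$ large, $U_4\subset A_h\cap B(y_j,2\ell)\subset\omega_j$. Let $\bs\xi$ be a unit vector with $\xi_d\le-L|\bs\xi'|$, so that $U+t\bs\xi\subset U$ for $t\ge0$. A line parallel to $\bs\xi$ meets $U_m$ in an interval. Prolonging this interval by $H$ in the direction $\bs\xi$ keeps it in $U_{m+1}$. Apply the first bound in \eqref{eq:1d} on the prolonged intervals, for $d$ fixed independent directions $\bs\xi$. This gives
\begin{equation}\label{eq:markov}
|p|_{1,U_m}\lesssim\frac{k^2}\ell\|p\|_{0,U_{m+1}}\qquad\forall p\in\cP^{k-1}.
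\end{equation}

For a facet $e\subset\gamma_j$, let $B_e$ be the ball of radius $(1+C_{\max})h$ about its barycenter. It contains all segments $[x,\M(x)]$ with $x\in e$. These balls have bounded overlap. Their union $\Sigma$ lies in $B(y_j,\ell+Ch)$ and within vertical distance $Ch$ of $\partial U$. On a vertical line meeting $\Sigma$, consider the segment of length $H$ just below $\partial U$. For $K$ large, it lies in $U_2$. The second bound in \eqref{eq:1d}, whose exponential factor is bounded since $k^2h\le\ell$, gives
\begin{equation}\label{eq:strip}
\|p\|_{0,\Sigma}^2\lesssim\frac{k^2h}\ell\|p\|_{0,U_2}^2\qquad\forall p\in\cP^{k-1}.
\end{equation}
We now use the scaled embedding $H^2(B_e)\subset L^\infty(B_e)$, then \eqref{eq:strip} for the derivatives of $\bs q$, and then \eqref{eq:markov} at most twice:
\[
|\avg{\sJ\bs q,\bs q\cdot\tn}_{\gamma_j}|
\lesssim h^d\sum_{e\subset\gamma_j}\|\bs q\|_{\infty,B_e}^2
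\lesssim\sum_{m=0}^2h^{2m}|\bs q|_{m,\Sigma}^2
\lesssim\frac{k^2h}\ell\|\bs q\|_{0,U_4}^2
\le\frac{7^d}K\|\bs q\|_j^2 .
\]
This proves \eqref{eq:test} for $K$ large.
\end{proof}

The constant $K$ need not be known. One tries the elementwise system, then systems of width $h,2h,4h,\dots$, and keeps the first that passes the test. We call it the \emph{selected system}. If $6Kk^2h\le r_0$, the search ends at a width at most $2Kk^2h$. The patches introduce no unknowns. Each of them changes the matrix of the fitted penalty-free method by a term of rank at most $2d\dim\cP^{k-1}$.

\subsection{Inf-sup stability and error estimates}

From now on we suppose that
\begin{equation}\label{eq:diam}
\diam\omega_j\le\Lambda h\qquad\text{for all }j,
\end{equation}
with $\Lambda\ge1$ independent of $h$. This holds for the elementwise and the selected systems. Let $B_j$ be a closed ball of radius $(\Lambda+C_{\max})h$ centered on $\gamma_j$. These balls have bounded overlap, and $B_j$ contains $\omega_j$ and $\M(\gamma_j)$. Since $\omega_j$ contains an element, equivalence of norms on polynomials gives
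\begin{equation}\label{eq:Gbound}
h^{-1}\|\sJ\sG_jv\|_{\infty,\gamma_j}\lesssim\|\sG_jv\|_{\infty,B_j}\lesssim h^{-d/2}|v|_{1,\omega_j}.
\end{equation}
In particular, $|a_h(v,w)|\lesssim\|v\|_h\|w\|_h$ on $V_h^k$.

The next lemma provides the test functions that control boundary values. We state it so that it also covers elasticity. In this section, $\sigma(W)=\nabla W$ and $\cR$ is the space of constants. In Section~\ref{sec:elasticity}, $\sigma$ is the stress and $\cR$ is the space of infinitesimal rigid motions.

\begin{lemma}\label{lem:W}
There is $C_0$ with the following property. For $y\in\tG$, $C_0h\le t\le r_0$, $B=B(y,t)$ and $r\in\cR$, there is $W\in C_c^\infty(B)$ such that
\[
\avg{r,\sigma(W)\tn}_{\tG}\ge t^{d-2}\|r\|_{\infty,B}^2,\qquad
\|\nabla^mW\|_{\infty,B}\lesssim t^{-m}\|r\|_{\infty,B}\quad(m=0,1,2).
\]
\end{lemma}

\begin{proof}
Since $\sigma(r)=0$, Green's formula gives $\avg{r,\sigma(W)\tn}_{\tG}=(r,\nabla\cdot\sigma(W))_{\tO}$. For $C_0$ large, a chart shows that $B$ contains a ball of radius $ct$ inside $\tO$ and another outside $\Om$, with $c=c(L)>0$. By scaling, we may take $B$ to be the unit ball and $\|r\|_{\infty,B}=1$.

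Consider all pairs $(\theta,r)$ in which $r\in\cR$ has norm one, and $\theta:B\to[0,1]$ is measurable, equal to $1$ on some ball of radius $c$ in $B$, and equal to $0$ on another. This set is compact when $\theta$ is given the weak-$*$ topology of $L^\infty(B)$. For each pair there is $W\in C_c^\infty(B)$ with
\[
\int_B\theta\,r\cdot(\nabla\cdot\sigma(W))>1 .
\]
Otherwise $\theta r$ would solve the homogeneous Laplace or Lam\'e equations in $B$, and would be analytic. This is impossible, because it vanishes on one ball and not on the other. The displayed inequality is an open condition on $(\theta,r)$, so finitely many functions $W$ serve for all pairs. Now take for $\theta$ the indicator function of the rescaled $\tO$.
\end{proof}

\begin{thm}\label{thm:infsup}
Let Assumptions~\ref{as:shift} and~\ref{as:chain} hold, together with \eqref{eq:coercive} and \eqref{eq:diam}. For small $h$,
\[
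\|v\|_h\lesssim\mathcal N(v):=\sup_{0\neq w\in V_h^k}\frac{a_h(v,w)}{\|w\|_h}\qquad\forall v\in V_h^k .
\]
In particular, \eqref{eq:scheme} has a unique solution.
\end{thm}

\begin{proof}
For a surrogate facet $e$ with barycenter $y_e$, put $r_e=v(y_e)$. Let $W_e$ be given by Lemma~\ref{lem:W} for $y_e$, $r_e$ and $t=Rh$, and let $w_e=\sI_h^1W_e$. By \eqref{eq:area},
\[
|\avg{r_e,\nabla(W_e-w_e)\cdot\tn}_{\tG}|\lesssim t^{d-1}\,h\,t^{-2}|r_e|^2=R^{-1}t^{d-2}|r_e|^2 .
\]
Since $\sG r_e=0$, we can fix $R$, independently of $h$, so that
\begin{equation}\label{eq:re}
a_h(r_e,w_e)=\avg{r_e,\nabla w_e\cdot\tn}_{\tG}\ge\tfrac12h^{d-2}|r_e|^2,\qquad |w_e|+h|\nabla w_e|\lesssim|r_e| .
\end{equation}

The number $a_h(v,w_e)$ involves $v$ only on elements within $(R+1+\Lambda)h$ of $y_e$. Use Assumption~\ref{as:chain} to join each of them to the surrogate element containing $e$, and let $S_e$ be the union of the chains. The sets $S_e$ have diameter $O(h)$, hence bounded overlap. Inverse inequalities along the chains give
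\begin{equation}\label{eq:chain}
|v-r_e|+h|\nabla(v-r_e)|\lesssim h^{1-d/2}|v|_{1,S_e}\qquad\text{on }S_e .
\end{equation}
With \eqref{eq:Gbound}, this yields $|a_h(v-r_e,w_e)|\lesssim h^{d/2-1}|r_e|\,|v|_{1,S_e}$.

Set $w=\sum_ew_e$ and $X^2=h^{d-2}\sum_e|r_e|^2$. Then $\|w\|_h\lesssim X$ and
\[
a_h(v,w)\ge\tfrac12X^2-CX|v|_{1,\tO}.
\]
Hence $X\lesssim\mathcal N(v)+|v|_{1,\tO}$. Also, \eqref{eq:chain} gives $h^{-1/2}\|v\|_{0,\tG}\lesssim X+|v|_{1,\tO}$. Finally, \eqref{eq:coercive} gives $c_0|v|_{1,\tO}^2\le\mathcal N(v)\|v\|_h$. Altogether $\|v\|_h^2\lesssim\mathcal N(v)^2+\mathcal N(v)\|v\|_h$, and the claim follows.
\end{proof}

\begin{thm}\label{thm:error}
Under the hypotheses of Theorem~\ref{thm:infsup}, let $u\in H^{k+1}(\Om)$ solve \eqref{eq:poisson}. Then
\[
\|u-u_h\|_h\lesssim h^k\|u\|_{k+1,\Om}.
\]
If $\Om$ is convex or of class $C^2$, then also $\|u-u_h\|_{0,\tO}\lesssim h^{k+1/2}\|u\|_{k+1,\Om}$.
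\end{thm}

\begin{proof}
Extend $u$ boundedly to $H^{k+1}(\R^d)$. The extension is continuous because $d\le3$. Put $v=\sI_h^ku$. Green's formula on $\tO$ gives, for $w\in V_h^k$,
\begin{align*}
a_h(v-u_h,w)={}&(\nabla(v-u),\nabla w)_{\tO}-\avg{\nabla(v-u)\cdot\tn,w}_{\tG}\\
&+\avg{v+\sJ\sG v-u\circ\M,\nabla w\cdot\tn}_{\tG}-\avg{(\nabla v-\sG v)\cdot\tn,\sJ\sG w}_{\tG}.
\end{align*}
Interpolation and trace estimates bound the first line by $Ch^k\|u\|_{k+1,\Om}\|w\|_h$.

On $\gamma_j$, the quantities $v+\sJ\sG v-u\circ\M$ and $h(\nabla v-\sG v)$ depend linearly on $u|_{B_j}$. They vanish if $u|_{B_j}\in\cP^k$, and by \eqref{eq:Gbound} they are pointwise at most $C\|u\|_{\infty,B_j}$. By the Bramble--Hilbert lemma, they are therefore at most $Ch^{k+1-d/2}|u|_{k+1,B_j}$. Since $|\gamma_j|\lesssim h^{d-1}$ and the $B_j$ have bounded overlap, their $L^2(\tG)$ norms are at most $Ch^{k+1/2}\|u\|_{k+1,\Om}$. Moreover,
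\[
\|\nabla w\|_{0,\tG}+h^{-1}\|\sJ\sG w\|_{0,\tG}\lesssim h^{-1/2}|w|_{1,\tO}.
\]
So the second line obeys the same bound as the first. Theorem~\ref{thm:infsup} and the triangle inequality prove the energy estimate.

For the $L^2$ estimate, let $\eta=u-u_h$ in $\tO$ and $\eta=0$ elsewhere. Let $z\in H^2(\Om)\cap H_0^1(\Om)$ solve $-\Delta z=\eta$, so that $\|z\|_{2,\Om}\lesssim\|\eta\|_{0,\tO}$. On a strip $S\subset\Om$ of width $O(h)$ along $\G$, integration along vertical lines in the charts gives
\[
h^{-1}\|z\|_{0,S}+|z|_{1,S}\lesssim h^{1/2}\|z\|_{2,\Om}.
\]
Obtain $z_h$ from $\sI_h^1z$ by setting to zero its values at all vertices of $\bigcup_j\omega_j$. The strip estimate, with inverse and trace inequalities, yields
\[
|z-z_h|_{1,\tO}\lesssim h^{1/2}\|z\|_{2,\Om},\qquad\|\nabla z\|_{0,\tG}\lesssim\|z\|_{2,\Om}.
\]
All boundary terms in \eqref{eq:scheme} vanish for $w=z_h$, so $(\nabla\eta,\nabla z_h)_{\tO}=0$. Therefore
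\[
\|\eta\|_{0,\tO}^2=(\nabla\eta,\nabla(z-z_h))_{\tO}-\avg{u-u_h,\nabla z\cdot\tn}_{\tG}\lesssim h^{1/2}\|u-u_h\|_h\|\eta\|_{0,\tO}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:chain} and Theorems~\ref{thm:grid}--\ref{thm:patch} verify the hypotheses of the last two theorems. We thus obtain the main result.

\begin{cor}\label{cor:main}
The inf-sup condition of Theorem~\ref{thm:infsup} and the estimates of Theorem~\ref{thm:error} hold for small $h$, uniformly in the position of the mesh, in each of the following cases.
\begin{enumerate}
\item[(a)] The unmodified method with $k=1$, on a $C^1$ domain, with the standard surrogate mesh of a Freudenthal grid and a closest-point projection.
\item[(b)] The unmodified method with $k=1$, on a $C^1$ domain, with the standard surrogate mesh of a non-obtuse mesh and the map of Theorem~\ref{thm:unstructured}.
\item[(c)] The method \eqref{eq:scheme} with any $k\ge1$ and the selected patch system, on a Lipschitz domain, with the minimal surrogate mesh and any map satisfying Assumption~\ref{as:shift}.
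\end{enumerate}
They also hold in the other cases of Theorem~\ref{thm:unstructured}, and in (c) for any other surrogate mesh, whenever Assumption~\ref{as:chain} is satisfied.
\end{cor}

\subsection{On condition numbers}

Integrating $\partial_1(x_1v^2)$ over $\tO$ gives $\|v\|_{0,\tO}\lesssim\|v\|_h$. Inverse inequalities give $\|v\|_h\lesssim h^{-1}\|v\|_{0,\tO}$. Let $\mathbf A$ be the matrix of $a_h$ in the nodal basis. As in~\cite{CLS}, continuity gives $\|\mathbf A\|_2\lesssim h^{d-2}$, and Theorem~\ref{thm:infsup} gives $\|\mathbf A^{-1}\|_2\lesssim h^{-d}$. The condition number is therefore $O(h^{-2})$ in all cases of Corollary~\ref{cor:main}.

\subsection{On the width of the patches}

We show that the factor $k^2$ in Theorem~\ref{thm:patch} is unavoidable, even for a flat boundary. Let $\Om=(\R/\mathbb Z)^{d-1}\times(-1,\delta)$ carry an aligned Freudenthal grid of spacing $1/N$, with $0<\delta<1/N$. Then $\tO=\{-1<x_d<0\}$. We impose the condition on the fitted side $x_d=-1$ strongly, and let $V_0\subset V_h^k$ be the subspace of functions vanishing there. Consider any scheme
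\begin{equation}\label{eq:general}
(\nabla u_h,\nabla w)_{\tO}+c_h(u_h,w)=(f,w)_{\tO}+b_h(u_D,w)\qquad\forall w\in V_0,
\end{equation}
where $b_h$ and $c_h$ are bilinear and $u_D$ is the datum on $x_d=\delta$. We say that it has \emph{reach} $\rho$, a positive multiple of $1/N$, if $c_h(v,w)$ depends on $v$ only through its restriction to $\{-\rho<x_d<0\}$. This class includes symmetric and nonsymmetric Nitsche terms, with any penalty.

\begin{thm}\label{thm:barrier}
Let $k\ge2$. Suppose that \eqref{eq:general} has reach $\rho$ and is satisfied by every exact solution that is a polynomial in $x_d$ of degree at most $k$. If
\[
\rho\le\tfrac15\lfloor k/2\rfloor^2\delta
\]
and $N\ge N_0(k)$, then there is $v\in V_0$ with $|v|_{1,\tO}^2+c_h(v,v)<0$.
\end{thm}

\begin{proof}
Take a univariate $q\in\cP^{k-1}$ with $q(0)=1$, and let $p(x_d)=-\int_{x_d}^\delta q$. Since $p(\delta)=0$, exactness gives $c_h(p,w)=-\int_{\{x_d=0\}}w$ for $w\in V_0$. Let $v\in V_0$ equal $p$ for $x_d\ge-\rho$ and be affine in $x_d$ below. Then
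\begin{equation}\label{eq:1denergy}
|v|_{1,\tO}^2+c_h(v,v)=\int_{-\rho}^0q^2+\int_0^\delta q+\frac{p(-\rho)^2}{1-\rho}.
\end{equation}

Put $m=\lfloor k/2\rfloor$ and $s=\rho/m^2$, so that $\delta\ge5s$. Let $\mathsf U_{m-1}$ be the Chebyshev polynomial of the second kind, and choose
\[
q(x)=(1-x/s)\,\chi(x),\qquad\chi(x)=\Big(m^{-1}\mathsf U_{m-1}\big(\sqrt{1+x/\rho}\,\big)\Big)^4 .
\]
Here $\chi$ is a polynomial of degree $2m-2$, so $\deg q\le k-1$. It satisfies $\chi(0)=1$ and is nondecreasing for $x\ge0$. For $x=-\rho\sin^2\theta$, it equals $(\sin m\theta/(m\sin\theta))^4\le\min(1,s^2/x^2)$. Hence
\[
\int_{-\rho}^0q^2\le s\int_0^1(1+t)^2\,dt+s\int_1^\infty\frac{(1+t)^2}{t^4}\,dt=\frac{14}3s .
\]
Since $(\chi(x)-\chi(s))(1-x/s)\le0$ for $x\ge0$, we also have
\[
\int_0^\delta q\le\chi(s)\,\delta\Big(1-\frac\delta{2s}\Big)\le-\frac{15}2s .
\]
Finally, $|p(-\rho)|\le C(k)\rho$ because $\delta<\rho$. Thus \eqref{eq:1denergy} is at most $-17\rho/(6m^2)+C(k)^2\rho^2/(1-\rho)$. This is negative for large $N$, since $\rho\le k^2/N$.
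\end{proof}

\begin{rem}\label{rem:cubic}
The unmodified method has reach $\rho=1/N$. Take $q(x)=1-6x/\rho-8x^2/\rho^2$. As $\delta\to\rho$, the sum of the two integrals in \eqref{eq:1denergy} tends to $(\frac{37}{15}-\frac{14}3)\rho<0$. So the coercivity of the unmodified method does not extend to any degree $k\ge3$, even on aligned grids.
\end{rem}

\section{The penalty-free Shifted Boundary Method for compressible linear elasticity}\label{sec:elasticity}

Let $\mu>0$ and $\lambda\ge0$ be fixed. Write $\eps(\bs u)$ for the symmetric gradient and $\sigma(\bs u)=2\mu\eps(\bs u)+\lambda(\nabla\cdot\bs u)\bs I$ for the stress. We consider
\[
-\nabla\cdot\sigma(\bs u)=\bs b\ \text{ in }\Om,\qquad\bs u=\bs u_D\ \text{ on }\G .
\]
Constants may now depend on $\lambda$ and $\mu$. There is one new difficulty: the shift involves the local rotation, which the strain energy does not control. We therefore take the rigid part of the shift from the boundary data.

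We require of the patch system that
\begin{equation}\label{eq:test1}
h^2|\gamma_j|\,|\nabla\bs r|^2\le\|\bs r\circ\M\|_{0,\gamma_j}^2\qquad\forall\bs r\in\cR,\ \forall j.
\end{equation}
Then $\bs r\mapsto\bs r\circ\M$ is injective. For $\bs\phi\in L^2(\gamma_j)^d$, let $\sP_j\bs\phi$ be the element $\bs r\in\cR$ that minimizes $\|\bs r\circ\M-\bs\phi\|_{0,\gamma_j}$. The space
\[
Z_j=\{\bs p\in(\cP^k)^d:\ \sP_j(\bs p\circ\M)=0\}
\]
is a complement of $\cR$ in $(\cP^k)^d$. Hence $E_j(\bs v,\bs w)=\sum_{T\subset\omega_j}m_T^{-1}(\sigma(\bs v),\eps(\bs w))_T$ is an inner product on $Z_j$. Let $\Pi_j$ be the $E_j$-orthogonal projection onto $Z_j$. With $\sD\bs p=\bs p\circ\M-\bs p$, our second requirement is
\begin{equation}\label{eq:test2}
\avg{\sD\bs p,\sigma(\bs p)\tn}_{\gamma_j}+\tfrac34E_j(\bs p,\bs p)\ge0\qquad\forall\bs p\in Z_j,\ \forall j.
\end{equation}
Both requirements are tests on small matrices.

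On $\gamma_j$, write $\Pi=\Pi_j$ and $\bs g=\bs u_D\circ\M-\sD\sP_j(\bs u_D\circ\M)$. The method is to find $\bs u_h\in(V_h^k)^d$ such that
\begin{equation}\label{eq:elast}
a_h^E(\bs u_h,\bs w)=(\bs b,\bs w)_{\tO}+\avg{\bs g,\sigma(\bs w)\tn}_{\tG}\qquad\forall\bs w\in(V_h^k)^d,
\end{equation}
where
\[
a_h^E(\bs v,\bs w)=(\sigma(\bs v),\eps(\bs w))_{\tO}-\avg{\sigma(\bs v)\tn,\bs w}_{\tG}
+\avg{\bs v+\sD\Pi\bs v,\sigma(\bs w)\tn}_{\tG}-\avg{\sigma(\bs v-\Pi\bs v)\tn,\sD\Pi\bs w}_{\tG}.
\]

\begin{thm}\label{thm:elast}
Let $k\ge1$ and let Assumption~\ref{as:shift} hold.
\begin{enumerate}
\item[(a)] There is $K'$, independent of $h$, such that every system of width $\ell\in[K'h,r_0/3]$ satisfies \eqref{eq:test1} and \eqref{eq:test2}.
\item[(b)] Let \eqref{eq:diam}, \eqref{eq:test1} and \eqref{eq:test2} hold. Let Assumption~\ref{as:chain} hold with consecutive elements sharing a facet, as it does for the minimal surrogate mesh. Then, for small $h$, $a_h^E$ satisfies a uniform inf-sup condition in $\|\cdot\|_h$. If $\bs u\in H^{k+1}(\Om)^d$, then $\|\bs u-\bs u_h\|_h\lesssim h^k\|\bs u\|_{k+1,\Om}$.
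\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $B=B(y_j,3\ell)$. For $\ell/h$ large, $\gamma_j$ contains $\tG\cap B(y_j,\ell/4)$, and $B$ contains $\omega_j$ and $\M(\gamma_j)$. Lemma~\ref{lem:W} with $t=\ell/4$, the Cauchy--Schwarz inequality and \eqref{eq:area} give $\|\bs r\|_{0,\gamma_j}\gtrsim\ell^{(d-1)/2}\|\bs r\|_{\infty,B}$ for $\bs r\in\cR$. We also have $|\gamma_j|\lesssim\ell^{d-1}$ and $|\sD\bs r|\lesssim(h/\ell)\|\bs r\|_{\infty,B}$. For $\ell/h$ large, it follows that
\begin{equation}\label{eq:rigid}
\|\bs r\circ\M\|_{0,\gamma_j}\gtrsim\ell^{(d-1)/2}\|\bs r\|_{\infty,B}\gtrsim\ell\,|\gamma_j|^{1/2}|\nabla\bs r| ,
\end{equation}
which implies \eqref{eq:test1}.

The set $\omega_j$ contains a ball of radius $c\ell$. By equivalence of norms on $(\cP^k)^d/\cR$, for each $\bs p\in Z_j$ there is $\bs r\in\cR$ with
\[
\|\bs p-\bs r\|_{\infty,B}\lesssim\ell^{1-d/2}E_j(\bs p,\bs p)^{1/2}.
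\]
Since $\bs r=-\sP_j((\bs p-\bs r)\circ\M)$, estimate \eqref{eq:rigid} gives the same bound for $\bs r$, and hence for $\bs p$. Thus $\|\nabla\bs p\|_{\infty,B}^2\lesssim\ell^{-d}E_j(\bs p,\bs p)$. The boundary term in \eqref{eq:test2} is then at most $C(h/\ell)E_j(\bs p,\bs p)$ in absolute value, which proves (a).

(b) The cancellation in \eqref{eq:identity}, together with \eqref{eq:test2}, gives
\begin{equation}\label{eq:coerciveE}
a_h^E(\bs v,\bs v)=(\sigma(\bs v),\eps(\bs v))_{\tO}+\sum_j\avg{\sD\Pi_j\bs v,\sigma(\Pi_j\bs v)\tn}_{\gamma_j}\ge\tfrac14(\sigma(\bs v),\eps(\bs v))_{\tO}.
\end{equation}
By \eqref{eq:test1} and \eqref{eq:diam}, $\|\sP_j\bs\phi\|_{\infty,B_j}\lesssim\|\bs\phi\|_{\infty,\gamma_j}$. The argument of (a), applied on $B_j$, then gives
\[
\|\Pi_j\bs v\|_{\infty,B_j}\lesssim h^{1-d/2}\|\eps(\bs v)\|_{0,\omega_j},
\]
which replaces \eqref{eq:Gbound}.

On each element $T$ there is $\bs r_T\in\cR$ with $\|\bs v-\bs r_T\|_{\infty,T}\lesssim h^{1-d/2}\|\eps(\bs v)\|_{0,T}$. On a ball of radius $O(h)$ about a facet, a rigid motion is controlled by its values on that facet. For a surrogate facet $e$ of $T$, put $\bs r_e=\bs r_T$. Comparing the motions $\bs r_T$ along chains gives \eqref{eq:chain}, with $\|\eps(\bs v)\|_{0,S_e}$ on the right. Since $\Pi\bs r_e=0$, Lemma~\ref{lem:W} gives the analogue of \eqref{eq:re}, with $|r_e|$ replaced by $\|\bs r_e\|_{\infty,B(y_e,Rh)}$. Let $\mathcal N$ now be defined from $a_h^E$. The summation in the proof of Theorem~\ref{thm:infsup} yields
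\[
h^{-1/2}\|\bs v\|_{0,\tG}\lesssim\mathcal N(\bs v)+\|\eps(\bs v)\|_{0,\tO}.
\]

Split $\bs v=\bs v_0+\bs v_b$, where $\bs v_b$ carries the nodal values on $\tG$. Then $|\bs v_b|_{1,\tO}\lesssim h^{-1/2}\|\bs v\|_{0,\tG}$, and Korn's first inequality applies to $\bs v_0$ extended by zero. Hence $\|\bs v\|_h\lesssim\mathcal N(\bs v)+\|\eps(\bs v)\|_{0,\tO}$. With \eqref{eq:coerciveE}, this proves the inf-sup condition.

For the error estimate, put $\bs v=\sI_h^k\bs u$. If $\bs u$ is a polynomial of degree at most $k$ on $B_j$, then $\Pi_j\bs v=\bs u-\sP_j(\bs u\circ\M)$. The residuals $\bs v+\sD\Pi\bs v-\bs g$ and $h\,\sigma(\bs v-\Pi\bs v)$ then vanish on $\gamma_j$. In general, they are linear in $\bs u$ and bounded by $C\|\bs u\|_{\infty,B_j}$. The proof of the energy estimate in Theorem~\ref{thm:error} now applies without change.
\end{proof}

\section{Summary}\label{sec:summary}

The penalty-free SBM does not need a small shift. With linear elements, the existing method is stable on Freudenthal grids for every $C^1$ domain, and a change of boundary map extends its coercivity to non-obtuse and Delaunay meshes. From degree three on, coercivity can fail for the elementwise shift. Projecting the gradient on patches of width $O(k^2h)$ restores it at every degree on Lipschitz domains, with no penalty and no integration in the gap, and this width is of optimal order. The same construction gives a stable method of arbitrary order for compressible elasticity.

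We have treated Dirichlet conditions only, and our $L^2$ estimate keeps the half-order loss of~\cite{CLS}. Theorem~\ref{thm:barrier} and Remark~\ref{rem:cubic} concern coercivity and do not assert that any matrix is singular. We have not determined whether Theorem~\ref{thm:grid} extends to quadratic elements.

\begin{thebibliography}{99}

\bibitem{ACS20} N.~M. Atallah, C.~Canuto, G.~Scovazzi. The second-generation Shifted Boundary Method and its numerical analysis. \emph{Comput. Methods Appl. Mech. Engrg.} 372 (2020) 113341.

\bibitem{ACS22} N.~M. Atallah, C.~Canuto, G.~Scovazzi. The high-order Shifted Boundary Method and its analysis. \emph{Comput. Methods Appl. Mech. Engrg.} 394 (2022) 114885.

\bibitem{BMPP} S.~Bertoluzza, M.~Montardini, M.~Pennacchio, D.~Prada. The virtual element method on polygonal pixel-based tessellations. arXiv:2206.03449.

\bibitem{BMP} S.~Bertoluzza, M.~Montardini, D.~Prada. The high order virtual element method on approximate domains: Neumann boundary conditions. arXiv:2608.07100.

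\bibitem{BB} T.~Boiveau, E.~Burman. A penalty-free Nitsche method for the weak imposition of boundary conditions in compressible and incompressible elasticity. \emph{IMA J. Numer. Anal.} 36 (2016) 770--795.

\bibitem{BDT} J.~H. Bramble, T.~Dupont, V.~Thom\'ee. Projection methods for Dirichlet's problem in approximating polygonal domains with boundary-value corrections. \emph{Math. Comp.} 26 (1972) 869--879.

\bibitem{Burman} E.~Burman. A penalty-free nonsymmetric Nitsche-type method for the weak imposition of boundary conditions. \emph{SIAM J. Numer. Anal.} 50 (2012) 1959--1981.

\bibitem{BHL} E.~Burman, P.~Hansbo, M.~G. Larson. A cut finite element method with boundary value correction. \emph{Math. Comp.} 87 (2018) 633--657.

\bibitem{CQS} B.~Cockburn, W.~Qiu, M.~Solano. A priori error analysis for HDG methods using extensions from subdomains to achieve boundary conformity. \emph{Math. Comp.} 83 (2014) 665--699.

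\bibitem{CS} B.~Cockburn, M.~Solano. Solving Dirichlet boundary-value problems on curved domains by extensions from subdomains. \emph{SIAM J. Sci. Comput.} 34 (2012) A497--A519.

\bibitem{Gap} J.~H. Collins, K.~Li, A.~Lozinski, G.~Scovazzi. Gap-SBM: a new conceptualization of the Shifted Boundary Method with optimal convergence for the Neumann and Dirichlet problems. arXiv:2508.09613.

\bibitem{CLS} J.~H. Collins, A.~Lozinski, G.~Scovazzi. A penalty-free Shifted Boundary Method of arbitrary order. \emph{Comput. Methods Appl. Mech. Engrg.} 417 (2023) 116301. arXiv:2306.12706.

\bibitem{DGS} T.~Dupont, J.~Guzm\'an, L.~R. Scott. Obtaining higher-order Galerkin accuracy when the boundary is polygonally approximated. arXiv:2001.03082.

\bibitem{DL} M.~Duprez, A.~Lozinski. $\phi$-FEM: a finite element method on domains defined by level-sets. \emph{SIAM J. Numer. Anal.} 58 (2020) 1008--1028.

\bibitem{MS} A.~Main, G.~Scovazzi. The shifted boundary method for embedded domain computations. Part I: Poisson and Stokes problems. \emph{J. Comput. Phys.} 372 (2018) 972--995.

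\bibitem{Schwab} C.~Schwab. \emph{$p$- and $hp$-Finite Element Methods}. Oxford University Press, 1998.

\bibitem{YX} F.~Yang, X.~Xie. An unfitted finite element method by direct extension for elliptic problems on domains with curved boundaries and interfaces. arXiv:2112.13740.

\bibitem{Zorrilla} R.~Zorrilla, R.~Rossi, G.~Scovazzi, C.~Canuto, A.~Rodr\'iguez-Ferran. A shifted boundary method based on extension operators. \emph{Comput. Methods Appl. Mech. Engrg.} 421 (2024) 116782.

\end{thebibliography}

\end{document}
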